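\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\set}[2]{\{ #1 : #2 \}}
\newcommand{\DS}[2]{\mathrm{DgSp}_{#1}(#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title{A Classification of the Degree Spectra\\ for Transcendence in Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Classification of the Degree Spectra for Transcendence}
\institute{}
\maketitle

\begin{abstract}
We determine which sets of Turing degrees occur as the degree spectrum of
the transcendence relation, or of the algebraic independence relation, on a
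computable field. In every characteristic, they are exactly the nonempty sets
of computably enumerable degrees whose index set is $\Sigma^1_1$. We also
determine the possible joint spectra of these two relations, and of the
independence relations of all arities together. The same sets of degrees turn
out to be precisely the spectra of intrinsically c.e.\ relations on arbitrary
computable structures. Finally, having a computable copy with a computable
transcendence basis is a $\Sigma^1_1$-complete property of computable fields.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The difficulty of finding a transcendence basis for a computable field
depends on how the field is presented. Metakides and Nerode \cite{MN79} gave
presentations in which no basis is computable. For algebraically closed
fields one can escape this by passing to another computable copy, and
Harrison-Trainor, Melnikov, and Montalb\'an \cite{HMM15} showed that the same
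is true in several other classes. Kalimullin, Miller, and Schoutens
\cite{KMS19} discovered that for fields in general there may be no escape.
They studied the \emph{degree spectra} of the transcendence relation $T$ and
the algebraic independence relation $I$, meaning the sets of Turing degrees
that these relations take in the computable copies of a field. The spectra
they realized are the singletons $\{\bfc\}$, for $\bfc$ computably enumerable
(c.e.), and the sets of all c.e.\ degrees that enumerate a given $\Sigma^0_2$
set. Their fields have characteristic $0$, and satisfy $T\equiv_T I$ in every
computable copy.

This leaves open which sets of degrees are spectra of $T$ and $I$. Three
conditions are plainly necessary. A spectrum is nonempty, its members are
c.e.\ degrees, and the set of those $e$ for which $\deg(W_e)$ belongs to it is
$\Sigma^1_1$. We will show that these conditions are also sufficient, in each
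characteristic. Thus $\{\bfz,\bfz'\}$ is a spectrum, as are the set of nonzero
c.e.\ degrees and the set of high c.e.\ degrees. Moreover, the two relations
can be controlled separately: the pairs $(\deg T,\deg I)$ arising in the
computable copies of a field can form any nonempty $\Sigma^1_1$ set of pairs
of c.e.\ degrees $\bfc\leq\bfd$. Both statements follow from Theorem
\ref{thm:main}, which classifies the joint spectra of the independence
relations of all arities.

To our knowledge, the classification is new even for relations on arbitrary
computable structures. The closest earlier result is due to Hirschfeldt
\cite{H01}, who showed that the degrees of any uniformly c.e.\ family of sets
form the spectrum of an intrinsically c.e.\ relation; see also \cite{KS98}.
Those spectra have $\Sigma^0_4$ index sets. Spectra of relations can be
transferred to fields by the functor of Miller, Poonen, Schoutens, and
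Shlapentokh \cite{MPSS18}, but the relations so obtained are not $T$ or $I$.
Dependence relations of all arities were controlled simultaneously by Shore
\cite{S78}, for a single presentation of a vector space.

Sections \ref{sec:curves} and \ref{sec:monomials} contain the algebra that we
need. The idea of recording information in a field by adjoining generic points
of curves comes from \cite{MS13,MPSS18}, and that of making a transcendental
element algebraic when a number enters a c.e.\ set comes from
\cite{MN79,KMS19}. Section \ref{sec:enumerated} solves the corresponding
problem for structures with c.e.\ relations. The construction there descends
from Goncharov's method of special components \cite{G80}, which also underlies
\cite{H01}, although ours needs no priority argument. Its use of the Harrison
order to impose a $\Sigma^1_1$ condition on every possible copy follows
Harrison-Trainor \cite{HT18}, and a related coding appears in work of Turetsky
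\cite{T20}. Section \ref{sec:coding} turns these structures into fields, and
Section \ref{sec:spectra} gives the classification.

Throughout, $p$ is either $0$ or a prime, $\F$ is the prime field of
characteristic $p$, and $k$ is its algebraic closure. For a field of
characteristic $p$ and $n\geq 1$, define
$$ (x_1,\ldots,x_n)\in I_n \iff
 f(x_1,\ldots,x_n)\neq 0 \text{ for all nonzero } f\in\F[X_1,\ldots,X_n]. $$
Then $T=I_1$ and $I=\bigcup_n I_n$. Recall from \cite[\S 1]{KMS19} that in a
computable field, $I$ computes some transcendence basis and is computable from
every transcendence basis. The relations $I_n$ are ordered as one would
expect.

\begin{lemma}
\label{lemma:arities}
In a computable field, the complement of $I$ is c.e., and $I_m\leq_T I_n$
whenever $m\leq n$.
\end{lemma}
\begin{proof}
A dependence can be found by searching. If the transcendence degree is finite,
then there is a computable basis, so $I$ is computable. Otherwise an $m$-tuple
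is independent just if it extends to an independent $n$-tuple, so that both
$I_m$ and its complement are c.e.\ in $I_n$.
\qed\end{proof}

The \emph{profile} of a sequence $X_1,X_2,\ldots$ of sets is the sequence of
degrees
$$ \Big(\deg X_1,\ \deg(X_1\oplus X_2),\ \deg(X_1\oplus X_2\oplus X_3),\
 \ldots\ ;\ \deg\textstyle\bigoplus_n X_n\Big). $$
We write each number uniquely as $\la n,x\ra$ with $n\geq 1$, and define the
profile of $C\subseteq\omega$ to be that of its columns
$C^{[n]}=\set{x}{\la n,x\ra\in C}$. The profile of a computable field is
$(\deg I_1,\deg I_2,\ldots;\deg I)$. By Lemma \ref{lemma:arities}, this is
also the profile of a c.e.\ set, namely the one whose $n$-th column lists the
dependent $n$-tuples. We identify sets with their characteristic functions,
and $W_e$ is the $e$-th c.e.\ set.

\section{Curves with Prescribed Solutions}
\label{sec:curves}

Fix primes $5\leq\ell<\ell'$, both different from $p$. Let $K$ be a countable
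algebraically closed field of characteristic $p$, and let $\rho,\sigma$ be
indeterminates. For each polynomial $h\in K[\rho]$, put
$$ t_h=\sigma-h(\rho), \qquad f_h(X,Y)=X^\ell+t_hY^\ell+t_h^2. $$
The projective closure $C_h$ of $f_h=0$ is a smooth plane curve over
$K(\rho,\sigma)$. It is therefore geometrically integral, of genus
$\frac{(\ell-1)(\ell-2)}{2}\geq 2$.

For $\Theta\subseteq K[\rho]$, let $F(K,\Theta)$ be the field generated over
$K(\rho,\sigma)$ by elements $x_h,y_h$, for $h\in\Theta$, where the $y_h$ are
algebraically independent over $K(\rho,\sigma)$ and $f_h(x_h,y_h)=0$. Listing
$\Theta$ in any order exhibits $F(K,\Theta)$ as the union of a tower over
$K(\rho,\sigma)$, in which each field is the function field of some $C_h$ over
its predecessor. In particular, each field in the tower is algebraically
closed in the next.

We will use three standard facts about smooth projective curves over an
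algebraically closed field. There is no nonconstant morphism onto a curve from
a curve of smaller genus. A nonconstant morphism between curves of the same
genus $\geq 2$ is a power of Frobenius followed by an isomorphism, the first
factor being trivial if $p=0$. (For these two, see \cite[\S IV.2]{Ha77}.)
Finally, a curve of genus $\geq 2$ has finitely many automorphisms, and
acquires no new ones over a larger algebraically closed field
\cite[Thm.\ 1.11]{DM69}.

\begin{proposition}
\label{prop:curves}
Let $F=F(K,\Theta)$.
\begin{enumerate}
\item $K=\set{x\in F}{(\exists y\in F)~x^{\ell'}+y^{\ell'}=1}$.
\item For $h\in K[\rho]$, the equation $f_h=0$ has a solution in $F$ just if
$h\in\Theta$.
\item For each $h\in\Theta$, let $(x_h',y_h')$ be any solution of $f_h=0$ in
$F$. Then $\rho$, $\sigma$, and the elements $y_h'$ form a transcendence basis
for $F$ over $K$.
\end{enumerate}
\end{proposition}
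\begin{proof}
For (1), the inclusion $\subseteq$ holds because $K$ is algebraically closed.
Prefix the steps $K\subseteq K(\rho)\subseteq K(\rho,\sigma)$ to the tower. A
solution of $X^{\ell'}+Y^{\ell'}=1$ outside $K^2$ would first appear at some
step $L\subseteq L'$, and would not be algebraic over $L$. Over
$\overline{L}$, it would define a nonconstant morphism from the line, or from
some $C_h$, to the Fermat curve of degree $\ell'$. This is impossible, since
the latter has larger genus.

For (2), suppose $h\notin\Theta$. The polynomial $t_h$ is irreducible in
$K[\rho,\sigma]$, so we have the $t_h$-adic valuation $v$ on $K(\rho,\sigma)$,
with value group $\Z$. Here $v(t_h)=1$, and $v(t_g)=0$ for all $g\neq h$. We
extend $v$ up the tower without enlarging its value group. Suppose $v$ has
been extended to $L$, with residue field $\lambda$, and the next field is
$L(x_g,y_g)$. On $L(y_g)$ take the Gauss extension, given by
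$v(\sum c_iy_g^i)=\min_i v(c_i)$. Its value group is $\Z$ and its residue
field is the rational function field $\lambda(\bar y_g)$. The residue of
$$ x_g^\ell=-t_g(y_g^\ell+t_g) $$
is a nonconstant polynomial in $\bar y_g$ without repeated roots, and so is
not an $\ell$-th power in $\lambda(\bar y_g)$. Since $\ell$ is prime, every
extension of $v$ to $L(x_g,y_g)$ has residue degree $\ell$ over $L(y_g)$, and
hence ramification index $1$.

We thus obtain a valuation $v:F^\times\to\Z$ with $v(t_h)=1$. For any
$x,y\in F$, the nonzero terms among $x^\ell$, $t_hy^\ell$, and $t_h^2$ have
values that are distinct modulo $\ell$. The last term is nonzero, so
$f_h(x,y)\neq 0$. This proves (2), the other direction being clear.

For (3), fix $h\in\Theta$ and let $F'=F(K,\Theta-\{h\})$, so that $F$ is the
function field of $C_h$ over $F'$. By (2), the point $(x_h',y_h')$ is not
defined over $F'$. Hence both of its coordinates are transcendental over $F'$,
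and it defines a nonconstant morphism $\varphi:C_h\to C_h$ over
$\overline{F'}$. Let $\Omega$ be the algebraic closure of $K(\rho,\sigma)$ in
$\overline{F'}$. Over $\Omega$, rescaling the coordinates identifies $C_h$
with the Fermat curve of degree $\ell$, which is defined over $\F$. On that
curve, $\varphi$ is a power of Frobenius followed by an automorphism, and both
are defined over $\Omega$. Thus $y_h'\in\Omega(x_h,y_h)$, and $y_h'$ is
interalgebraic with $y_h$ over $K(\rho,\sigma)$. As this holds for every $h$,
and the $y_h$ form a transcendence basis over $K(\rho,\sigma)$, so do the
$y_h'$.
\qed\end{proof}

\section{Relations of Bounded Degree}
\label{sec:monomials}

To control each $I_n$ separately, we need a way of making $n$ elements
dependent that cannot be used to code anything into $I_r$ for $r<n$. For
$n\geq 2$, $N\geq 1$, and $\bar c=(c_1,\ldots,c_{n-1})$, define the monomial
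$$ \mu_N(\bar c)=c_1^{N}c_2^{N^2}\cdots c_{n-1}^{N^{n-1}}. $$
The next lemma says that when $N$ is large, the dependent tuple
$(\bar c,\mu_N(\bar c))$ behaves like an independent one, as far as
polynomials of bounded degree over a small subfield can tell.

\begin{lemma}
\label{lemma:monomials}
Let $r,d\geq 1$, and let $B$ be a subset of a field $E$, algebraically
independent over $\F$. Let $(x_1,\ldots,x_m)$, with $m\geq r$, be a
concatenation of single elements of $B$ and of tuples $(\bar c,\mu_N(\bar c))$
with $\bar c\in B^{n-1}$, $n>r$, and $N>r!\,d^r$. Here $n$ and $N$ may vary
from tuple to tuple, but no element of $B$ is used twice.

If $L\subseteq E$ is a subfield of transcendence degree $<r$ over $\F$, then
there is a set $J\subseteq\{1,\ldots,m\}$ of size $m-r+1$ such that no nonzero
polynomial over $L$, of degree $\leq d$ in each variable, vanishes at
$(x_i)_{i\in J}$.
\end{lemma}
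\begin{proof}
Order the free abelian group on $B$, form the resulting monomial valuation on
$\F(B)$, and extend it to a valuation $v$ on $E$. Embed the value group in a
$\Q$-vector space $\Gamma$. Then $v$ is trivial on $\F$, and the values of the
elements of $B$ are linearly independent. Elements with linearly independent
values are algebraically independent over $\F$, since distinct monomials in
them have distinct values. So the span $\Gamma_L$ of $v(L^\times)$ has
dimension $<r$.

Define $\pi:\Q^m\to\Gamma$ by $\pi(\lambda)=\sum_i\lambda_iv(x_i)$. Its kernel
has one basis vector for each tuple $(\bar c,\mu_N(\bar c))$, namely the
vector equal to
$$ \kappa=(N,N^2,\ldots,N^{n-1},-1) $$
on the positions of that tuple and to $0$ elsewhere. Call $\lambda\in\Z^m$
\emph{short} if all $|\lambda_i|\leq d$.

We claim that $\pi$ is injective on the span of any $r$ short vectors. If not,
then for some tuple $(\bar c,\mu_N(\bar c))$, the vector $\kappa\in\Q^n$ lies
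in the span of the restrictions of these $r$ vectors to the positions of that
tuple. Since $n>r$, Cramer's rule gives a nonzero $\eta\in\Z^n$, orthogonal to
all these restrictions, with every $|\eta_i|\leq r!\,d^r<N$. But then
$$ \eta_n=\eta_1N+\eta_2N^2+\cdots+\eta_{n-1}N^{n-1}, $$
and divisibility by $N$ forces $\eta_n,\eta_1,\eta_2,\ldots$ to vanish in turn.
This proves the claim.

It follows that the short vectors in $\pi^{-1}(\Gamma_L)$ span a subspace
$\Sigma$ of dimension $<r$. Choose $J$ of size $m-r+1$ so that the coordinate
subspace $\Q^J$ meets $\Sigma$ only in $0$. If a polynomial of the forbidden
kind vanished at $(x_i)_{i\in J}$, then two of its nonzero terms would have
the same value. The difference of their exponent vectors would be a nonzero
short vector in $\Q^J\cap\pi^{-1}(\Gamma_L)$, contrary to the choice of $J$.
\qed\end{proof}

\section{Enumerated Structures}
\label{sec:enumerated}

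An \emph{enumerated structure} is a structure with domain $\omega$, in a
computable relational language, whose relations are uniformly c.e. Equality is
true equality, and any infinite computable domain may be identified with
$\omega$. Our languages will include unary symbols $P_1,P_2,\ldots$, and the
\emph{profile} of an enumerated structure $\M$ is that of the sequence
$P_1^{\M},P_2^{\M},\ldots$.

\begin{theorem}
\label{thm:enumerated}
Let $\la C_j\ra_{j\in\omega}$ be a uniformly c.e.\ sequence of sets, and
$\la L_j\ra_{j\in\omega}$ a uniformly computable sequence of linear orders
with domain $\omega$. For each $i$ there is an enumerated structure $\A_i$
such that the profiles of the enumerated copies of $\A_i$ are exactly the
profiles of those sets $C_j$ for which $L_j\cong L_i$. An index for $\A_i$ can
be computed from $i$ and indices for the two sequences.
\end{theorem}

The idea is to maintain, against the $e$-th enumerated structure, one marker
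of each color $j$. That marker describes the structure as it would look if it
were $\A_j$. In $\A_i$ the marker of color $i$ is permanent, while the others
are discarded and replaced whenever the opponent catches up. An opponent that
catches up forever must keep a permanent marker of its own, and this commits
it to a single color.

\begin{proof}
We first describe the isomorphism types. Each $\A_i$ is the disjoint union of
\emph{chains}, \emph{markers}, and \emph{cells}.

For each $u\in\omega$ there is a chain $\set{z_{u,m}}{m\in\Z}$, named by a
unary relation $Z_u$, with a successor relation $S(z_{u,m},z_{u,m+1})$. If
$u=\la n,x\ra$, then $P_n$ holds of $z_{u,m}$ just if $m\leq C_i(u)$, and we
call these elements \emph{shaded}. The relations $P_n$ hold nowhere else. The
\emph{$j$-base} of $Z_u$ is the last shaded element if $u\notin C_j$, and is
its predecessor if $u\in C_j$. So in $\A_i$ the $j$-base is
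$z_{u,\,C_i(u)-C_j(u)}$.

The markers are partitioned by unary relations $Y_e$, for $e\in\omega$, and a
unary relation $D$ holds of some of them. A binary relation assigns to each
marker its own infinite set of cells. A binary relation $\preceq$ holds only
between cells of a single marker. Finally, for $t,j\in\omega$ there is a
relation $\Lambda_{t,j}$ of arity $2t+1$, whose first argument is always a
marker. A \emph{link} of $y$ is an atomic fact $\Lambda_{t,j}(y,\ldots)$, and
$t$ is its \emph{level}. Every marker $y$ will be of one of the following
kinds.
\begin{itemize}
\item \emph{Dead}: $D(y)$ holds, $\preceq$ holds between any two cells of $y$,
and all possible links of $y$ hold.
\item \emph{Type $(j,\omega)$}: $D(y)$ fails, the cells of $y$ under $\preceq$
form a copy of $L_j$, and all possible links of $y$ hold.
\item \emph{Type $(j,t)$, for $t<\omega$}: $D(y)$ fails. There are distinct
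cells $a_0,\ldots,a_t$ of $y$ such that, among the cells of $y$, the relation
$\preceq$ holds exactly of the pairs $(a_v,a_w)$ with $v\leq_{L_j}w$. All
possible links of $y$ of level $<t$ hold, and its only other links are
\begin{equation}
\label{eq:links}
\begin{gathered}
\Lambda_{t,j}(y,b_0,\ldots,b_{t-1},a_0,\ldots,a_{t-1}),\\
\Lambda_{t+1,j}(y,b_0,\ldots,b_t,a_0,\ldots,a_t),
\end{gathered}
\end{equation}
where $b_u$ is the $j$-base of $Z_u$.
\end{itemize}

Let $\M_0,\M_1,\ldots$ list all enumerated structures in this language, and
let $\M_e[s]$ be the finite set of atomic facts enumerated into $\M_e$ by
stage $s$. We define a counter $r_e[s]$, starting with $r_e[0]=0$. At a stage
$s>0$, let $t=r_e[s-1]$, and \emph{examine} the least $y$ such that $\M_e[s]$
contains $Y_e(y)$ but not $D(y)$. We say that $e$ \emph{recovers} at stage $s$
if this $y$ exists and there are $j$, $b_0,\ldots,b_t$, and $a_0,\ldots,a_t$
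for which the following hold in $\M_e[s]$.
\begin{itemize}
\item[(a)] The links of $y$ of levels $t$ and $t+1$ are exactly the two in
(\ref{eq:links}).
\item[(b)] The $a_v$ are distinct cells of $y$, and among the cells of $y$,
the relation $\preceq$ holds exactly of the pairs $(a_v,a_w)$ with
$v\leq_{L_j}w$.
\item[(c)] For each $u\leq t$, we have $Z_u(b_u)$, and there are $b',b''$ with
$S(b_u,b')$ and $S(b',b'')$ such that $b_u$ is shaded, $b''$ is not, and $b'$
is shaded just if $u\in C_{j,s}$.
\end{itemize}
This is a decidable condition. If $e$ recovers, set $r_e[s]=t+1$, and
otherwise set $r_e[s]=t$. Let $r_e=\lim_s r_e[s]\leq\omega$, and notice that
$r_e$ does not depend on $i$.

We can now finish describing $\A_i$. Each $Y_e$ contains infinitely many dead
markers. If $r_e<\omega$, then its remaining markers are one of type $(j,r_e)$
for each $j\in\omega$. If $r_e=\omega$, then it has just one remaining marker,
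of type $(i,\omega)$. It follows that
\begin{equation}
\label{eq:iso}
L_i\cong L_{i'} \implies \A_i\cong\A_{i'}.
\end{equation}
Indeed, map each chain to the corresponding chain so as to match the last
shaded elements. This preserves the $j$-bases for all $j$. Then match the
markers of each $Y_e$, and their cells, according to their kinds, using the
isomorphism $L_i\cong L_{i'}$ when $r_e=\omega$.

Next we give an enumerated presentation of $\A_i$. The chains are as above.
The markers in $Y_e$ are elements $y_{e,j,s}$, for $j,s\in\omega$, and each
comes with a fixed list $a_0,a_1,\ldots$ of its cells. At stage $s$, one marker
\emph{serves} for each pair $(e,j)$. For $j=i$ it is always $y_{e,i,0}$. For
$j\neq i$ it is $y_{e,j,s'}$, where $s'\leq s$ is least such that the triple
$$ \big(r_e[s''],\ \ C_{i,s''}\res(r_e[s'']+1),\ \
   C_{j,s''}\res(r_e[s'']+1)\big) $$
is constant for $s'\leq s''\leq s$. For the serving marker, we enumerate the
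facts required by type $(j,r_e[s])$, using the elements
$b_u=z_{u,\,C_{i,s}(u)-C_{j,s}(u)}$. For every other $y_{e,j,s'}$ with
$s'\leq s$, we enumerate all the facts required of a dead marker. Such a
marker never serves afterwards. The facts enumerated at stage $s$ form a
computable set, uniformly in $s$, so all the relations are uniformly c.e.

For $j\neq i$, a marker receives the same facts at every stage at which it
serves. If $r_e<\omega$, then the triple eventually stabilizes, and the last
marker to serve has type $(j,r_e)$. If $r_e=\omega$, then every $y_{e,j,s}$
dies. For $j=i$, we always have $b_u=z_{u,0}$, which is the $i$-base, and the
facts required by type $(i,t)$ are among those required by type $(i,t+1)$.
Hence $y_{e,i,0}$ has type $(i,r_e)$, whether or not $r_e$ is finite. So we
have presented the structure described above. In this presentation
$P_n\equiv_T C_i^{[n]}$ uniformly in $n$. Together with (\ref{eq:iso}), this
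shows that each profile named in the theorem occurs in some enumerated copy of
$\A_i$.

For the converse, suppose $\M_e\cong\A_i$. We claim first that $r_e=\omega$.
If instead $r_e=t<\omega$, let $y$ be the least element of $Y_e-D$ in $\M_e$.
It has type $(j,t)$ for some $j$, and it is the element examined at every
sufficiently large stage. The finitely many positive facts needed for
(a)--(c) eventually appear, no false fact ever appears, and $C_{j,s}$
eventually agrees with $C_j$ up through $t$. So $e$ recovers once more, which
is a contradiction.

Therefore $Y_e-D$ has a single element $y$ in $\M_e$, of type $(i,\omega)$.
Let $s_t$ be the stage at which the counter passes from $t$ to $t+1$, and fix
$t_0$ such that $y$ is examined at $s_t$ for all $t\geq t_0$. For such $t$,
the link of level $t+1$ found at stage $s_t$ is still present at stage
$s_{t+1}$, and by (a) it is then the only link of $y$ of that level. So the
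witnesses at $s_{t+1}$ have the same $j$ as those at $s_t$, and their
sequences extend those at $s_t$. We obtain a single number $j$ and two
computable sequences $\la a_v\ra_{v\in\omega}$ and $\la b_u\ra_{u\in\omega}$
whose initial segments are the witnesses at all these stages.

Every cell $a$ of $y$ satisfies $a\preceq a$, and every true fact eventually
appears. Applying (b) for large $t$, we see that $v\mapsto a_v$ is an
isomorphism from $L_j$ onto the order on the cells of $y$. Hence
$L_j\cong L_i$. Applying (c) for large $t$, we see that the element $m$ steps
after $b_u$ in $Z_u$, for $m\in\Z$, is shaded just if $m\leq C_j(u)$. Given an
element of $\M_e$, we can wait to learn whether it is a marker, a cell, or a
member of some $Z_u$, and in the last case we can find its position relative
to $b_u$. Thus $P_n^{\M_e}\equiv_T C_j^{[n]}$ uniformly in $n$, and $\M_e$ has
the same profile as $C_j$.
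\qed\end{proof}

\section{Coding into Fields}
\label{sec:coding}

Let $\M$ be a structure with domain $\omega$, in a computable relational
language that includes the unary symbols $P_n$. We build a field $F(\M)$ in
which each fact $P_n(a)$ is recorded by a dependence among $n$ elements. Given
a tuple $\bar c$ of length $n-1$, call $w$ \emph{special for $\bar c$} if
either $n=1$ and $w\in k$, or else $n\geq 2$ and $w=\mu_N(\bar c)$ for some
$N\geq 1$.

Let $K(\M)$ be an algebraically closed field of characteristic $p$ with a
transcendence basis $B_0$ consisting of the following distinct elements:
\begin{itemize}
\item an element $u_a$, for each $a\in\omega$;
\item the entries of a tuple $\bar c_{a,n}$ of length $n-1$, for each
$a\in\omega$ and $n\geq 1$; and
\item an element $w_{a,n}$, for each $n\geq 1$ and each $a\notin P_n$.
\end{itemize}
We define several relations on $K(\M)$. The first is
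$U=\set{u_a}{a\in\omega}$. For each relation $R$ of $\M$, we take its image
under the map $a\mapsto u_a$. For each $n\geq 1$, the relation $V_n$ consists
of the tuples $(u_a,\bar c_{a,n},w)$ such that either $a\notin P_n$ and
$w=w_{a,n}$, or else $a\in P_n$ and $w$ is special for $\bar c_{a,n}$.

List all these relations effectively as $G_0,G_1,\ldots$, with arities
$r_0,r_1,\ldots$, and put $d_i=i+r_0+\cdots+r_i$. Let
$$ \Theta(\M)=\Big\{\rho^{d_i}+\sum_{j<r_i}z_j\rho^j \ :\
   i\in\omega\ \&\ (z_0,\ldots,z_{r_i-1})\in G_i\Big\}. $$
Each of these polynomials determines both $i$ and the tuple from which it came.
Finally, set $F(\M)=F(K(\M),\Theta(\M))$. An isomorphism $\M\to\N$ induces a
bijection between the two bases $B_0$. Any extension of this bijection to an
isomorphism $K(\M)\to K(\N)$ respects the relations $G_i$, and so
$F(\M)\cong F(\N)$.

\begin{lemma}
\label{lemma:presentation}
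If $\M$ is enumerated, then $F(\M)$ has a computable presentation in which the
map $a\mapsto u_a$ is computable. An index for this presentation can be
computed from one for $\M$.
\end{lemma}
\begin{proof}
Let $A=\{g_0,g_1,\ldots\}$ be the polynomial ring, over a computable copy of
$k$, in variables $u_a$, $\bar c_{a,n}$, and $w_{a,n}$, for \emph{all} $a$ and
$n$. Enumerate the facts $P_n(a)$ without repetition, at most one at each
stage. We define substitutions $\varphi_s:A\to A$, with $\varphi_0$ the
identity. If no fact appears at stage $s+1$, let $\varphi_{s+1}=\varphi_s$. If
$P_n(a)$ appears, follow $\varphi_s$ by the substitution for $w_{a,n}$ of a
value special for $\bar c_{a,n}$. Choose this value so that every nonzero
polynomial among $\varphi_s(g_0),\ldots,\varphi_s(g_s)$ remains nonzero. A
search will find one, because there are infinitely many special values, and a
nonzero polynomial in $w_{a,n}$ over a domain has finitely many roots.

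The pointwise limit $\varphi$ maps $A$ onto $k[B_0]$, and $\varphi(g_s)=0$
just if $\varphi_s(g_s)=0$. So $A/\ker\varphi$ is a computable presentation of
$k[B_0]$. By Rabin's Theorem \cite{R60}, its field of fractions embeds
computably into a computable algebraic closure, which we take as $K(\M)$.

In this field the relations $G_i$ are uniformly c.e. For $V_n$, we enumerate
the image of $(u_a,\bar c_{a,n},w_{a,n})$ at once, and if $P_n(a)$ ever
appears, we also enumerate $(u_a,\bar c_{a,n},w)$ for every special $w$. Hence
$\Theta(\M)$ is an infinite c.e.\ set. List it without repetition. Starting
from $K(\M)(\rho,\sigma)$, adjoin for each $h$ in turn a transcendental $y_h$
and a root $x_h$ of the irreducible polynomial $f_h(X,y_h)$. The union of this
tower is the required presentation.
\qed\end{proof}

In \emph{every} computable presentation of $F(\M)$, the relations $G_i$ are
uniformly c.e. Indeed, $K(\M)$ is c.e.\ by part (1) of Proposition
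\ref{prop:curves}. Using the two elements $\rho$ and $\sigma$ as parameters,
part (2) then allows us to enumerate $\Theta(\M)$.

\begin{lemma}
\label{lemma:degrees}
Let $E$ be a computable presentation of $F(\M)$ in which the map
$a\mapsto u_a$ is computable. Then $\M$ is enumerated, and $E$ and $\M$ have
the same profile.
\end{lemma}
\begin{proof}
The preceding remark shows that $\M$ is enumerated. For each $h\in\Theta(\M)$,
search $E$ for a solution of $f_h=0$. By part (3) of Proposition
\ref{prop:curves}, the second coordinates of the first solutions found,
together with $\rho$ and $\sigma$, form a c.e.\ transcendence basis $B_1$ over
$K(\M)$. So $B=B_0\cup B_1$ is a transcendence basis for $E$ over $\F$.

For each $a$ and $n$, let $(u_a,\bar c_{a,n},w'_{a,n})$ be the first tuple
beginning with $u_a$ that we find in $V_n$, and call the $n$-tuple
$(\bar c_{a,n},w'_{a,n})$ a \emph{block}. If $a\notin P_n$, then
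$w'_{a,n}=w_{a,n}$, and otherwise $w'_{a,n}$ is special. Hence $a\in P_n$ just
if this block is not in $I_n$, and so $P_n\leq_T I_n$ uniformly in $n$. With
Lemma \ref{lemma:arities}, this gives $P_1\oplus\cdots\oplus P_r\leq_T I_r$
for each $r$, and also $\bigoplus_n P_n\leq_T I$.

It remains to show that $I_r\leq_T P_1\oplus\cdots\oplus P_r$, uniformly in
$r$. Fix $r$, and for $d\geq 1$ call a tuple \emph{$d$-safe} if it is a
concatenation of distinct elements of $B_1\cup U$ and of pieces of blocks,
with at most one piece from each block. A piece of $(\bar c_{a,n},w'_{a,n})$
is either $\bar c_{a,n}$ or the whole block, but the whole block is allowed
only when
\begin{itemize}
\item $n\leq r$ and $a\notin P_n$; or
\item $n>r$ and $w'_{a,n}\neq\mu_N(\bar c_{a,n})$ for all $N$ with
$1\leq N\leq r!\,d^r$.
\end{itemize}
The $d$-safe tuples are c.e.\ in $P_1\oplus\cdots\oplus P_r$, uniformly in $d$
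and $r$. Each one of length $\geq r$ has the form required in Lemma
\ref{lemma:monomials}. Moreover, every finite subset of $B$ is contained in a
tuple of distinct elements of $B$ that is $d$-safe for all $d$.

We claim that an $r$-tuple $\bar z$ lies in $I_r$ just if there are $d\geq 1$
and a $d$-safe tuple $(x_1,\ldots,x_m)$, with $m\geq r$, having the following
property:
\begin{quote}
for every $J\subseteq\{1,\ldots,m\}$ of size $m-r+1$, some nonzero polynomial
with coefficients in the subring $\F[\bar z]$ of $E$, and of degree $\leq d$
in each variable, vanishes at $(x_i)_{i\in J}$.
\end{quote}
If $\bar z$ is dependent, then Lemma \ref{lemma:monomials}, applied with
$L=\F(\bar z)$, shows that there is no such tuple. If $\bar z$ is independent,
choose a tuple $\bar x$ of $m$ distinct elements of $B$, $d$-safe for all $d$,
over which $\bar z$ is algebraic. Then $m\geq r$, and $\F(\bar x,\bar z)$ has
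transcendence degree $m-r$ over $\F(\bar z)$. So any $m-r+1$ entries of
$\bar x$ are dependent over $\F(\bar z)$. Clearing denominators and taking $d$
large enough proves the claim.

The displayed property is c.e., since we can decide in $E$ whether a
coefficient is zero. Thus $I_r$ is c.e.\ in $P_1\oplus\cdots\oplus P_r$,
uniformly in $r$. Its complement is uniformly c.e., so we have the desired
reduction. By uniformity, $I\leq_T\bigoplus_n P_n$ as well.
\qed\end{proof}

\begin{proposition}
\label{prop:coding}
For an enumerated structure $\M$, the profiles of the computable copies of
$F(\M)$ are exactly the profiles of the enumerated copies of $\M$.
\end{proposition}
\begin{proof}
If $\N\cong\M$ is enumerated, then Lemmas \ref{lemma:presentation} and
\ref{lemma:degrees} give a computable presentation of $F(\N)\cong F(\M)$ with
the same profile as $\N$. Conversely, let $E$ be a computable presentation of
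$F(\M)$. The infinite set $U$ is c.e.\ in $E$, so there is a permutation
$\tau$ of $\omega$ for which $a\mapsto u_{\tau(a)}$ is computable. Let $\N$ be
the pullback of $\M$ along $\tau$. After reindexing the generators, $E$ is a
presentation of $F(\N)$ to which Lemma \ref{lemma:degrees} applies. Hence $\N$
is an enumerated copy of $\M$ with the same profile as $E$.
\qed\end{proof}

\section{Classification of Degree Spectra}
\label{sec:spectra}

The $\Sigma^1_1$ sets enter through the Harrison order $\mathcal{H}$, a
computable linear order of type $\omega_1^{CK}(1+\eta)$, where $\eta$ is the
order type of $\Q$. We quote the following well-known result; see
\cite{Ha68} and the proof of \cite[Thm.\ 4.4(d)]{GK02}, or
\cite[\S 2.1]{HT18}.

\begin{theorem}[Harrison; Goncharov \& Knight]
\label{thm:Harrison}
For every $\Sigma^1_1$ set $X\subseteq\omega$, there is a uniformly computable
sequence of linear orders $\la L_j\ra_{j\in\omega}$ such that
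$L_j\cong\mathcal{H}$ if $j\in X$, and $L_j$ is a well-order if $j\notin X$.
\end{theorem}
By placing a copy of $\omega$ in front of each $L_j$, we may assume that these
orders are all infinite and have domain $\omega$.

\begin{definition}
The \emph{degree spectrum} $\DS{\A}{R}$ of a relation $R$ on a computable
structure $\A$ is the set of degrees of the images of $R$ under isomorphisms
from $\A$ onto computable structures. If all these images are c.e., then $R$
is \emph{intrinsically c.e.} The \emph{index set} of a set $\Sp$ of c.e.\
degrees is $\set{e}{\deg(W_e)\in\Sp}$. Index sets for sets of pairs of c.e.\
degrees, and for sets of profiles of c.e.\ sets, are defined in the same way.
\end{definition}
Here $R$ may be either $n$-ary or, like $I$, a set of tuples of arbitrary
finite lengths. We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $p$ be $0$ or a prime. A set $\Sp$ is the set of profiles
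$$ (\deg I_1,\ \deg I_2,\ \ldots\ ;\ \deg I) $$
of the computable copies of some computable field of characteristic $p$ if and
only if $\Sp$ is a nonempty set of profiles of c.e.\ sets and its index set is
$\Sigma^1_1$.
\end{theorem}
\begin{proof}
Let $\Sp$ arise from a computable field $F$. It is nonempty, and consists of
profiles of c.e.\ sets by Lemma \ref{lemma:arities}. A number $e$ lies in its
index set just if there are a computable field $E$ and an isomorphism
$F\to E$ such that $E$ and $W_e$ have the same profile. Apart from the
quantifier over the isomorphism, this condition is arithmetical. So the index
set is $\Sigma^1_1$.

Conversely, let $X$ be the index set of $\Sp$, and fix $i\in X$. The orders
given by Theorem \ref{thm:Harrison} satisfy $L_j\cong L_i$ just if $j\in X$.
Apply Theorem \ref{thm:enumerated} to these orders and the sets $C_j=W_j$. The
profiles of the enumerated copies of $\A_i$ are then exactly the members of
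$\Sp$. By Lemma \ref{lemma:presentation} and Proposition \ref{prop:coding},
$F(\A_i)$ is the required field.
\qed\end{proof}

Keeping only the first and last entries of a profile gives the joint spectra
of transcendence and independence.

\begin{corollary}
\label{cor:pairs}
Let $p$ be $0$ or a prime. A set $\Sp$ is the set of pairs $(\deg T,\deg I)$
occurring in the computable copies of some computable field of characteristic
$p$ if and only if $\Sp$ is a nonempty set of pairs $(\bfc,\bfd)$ of c.e.\
degrees with $\bfc\leq\bfd$, and its index set is $\Sigma^1_1$.
\end{corollary}
\begin{proof}
Necessity follows just as in Theorem \ref{thm:main}. For sufficiency, consider
the sequences $(\bfc,\bfd,\bfd,\ldots;\bfd)$ with $(\bfc,\bfd)\in\Sp$. Each is
the profile of a c.e.\ set with first column in $\bfc$, second column in
$\bfd$, and all other columns empty. The set of these sequences has a
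$\Sigma^1_1$ index set, so Theorem \ref{thm:main} applies.
\qed\end{proof}

For example, $\Sp=\{(\bfz,\bfz')\}$ yields a field in which transcendence is
decidable in every computable copy, although every transcendence basis of
every computable copy computes $\bfz'$. Taking pairs on the diagonal, we
obtain the classification announced in the introduction.

\begin{corollary}
\label{cor:spectra}
Let $p$ be $0$ or a prime. For a set $\Sp$ of Turing degrees, the following
are equivalent.
\begin{enumerate}
\item $\Sp$ is a nonempty set of c.e.\ degrees whose index set is $\Sigma^1_1$.
\item $\Sp=\DS{F}{T}=\DS{F}{I}$ for some computable field $F$ of
characteristic $p$.
\item $\Sp=\DS{F}{T}$ or $\Sp=\DS{F}{I}$ for some computable field $F$.
\item $\Sp$ is the degree spectrum of an intrinsically c.e.\ relation on a
computable structure.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1)$\Rightarrow$(2), apply Corollary \ref{cor:pairs} to
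$\set{(\bfc,\bfc)}{\bfc\in\Sp}$. Clearly (2) implies (3), and (3) implies (4)
because the complements of $T$ and $I$ are intrinsically c.e. Finally, (4)
implies (1) by the same count of quantifiers as in Theorem \ref{thm:main}.
\qed\end{proof}

The spectra built in \cite{KMS19}, and the spectra of intrinsically c.e.\
relations built in \cite{H01}, all have arithmetical index sets, so they are
instances of Corollary \ref{cor:spectra}. In general the index set can be
$\Sigma^1_1$-complete: take uniformly c.e.\ sets $C_j$ of pairwise distinct
degrees and a $\Sigma^1_1$-complete set $X$, and let
$\Sp=\set{\deg C_j}{j\in X}$.

Our last result returns to the question that motivated \cite{KMS19}. It shows
that the fields admitting a computable copy with a computable basis have no
description of lower complexity than the definition itself.

\begin{corollary}
\label{cor:complete}
Let $p$ be $0$ or a prime. The set of indices of computable fields of
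characteristic $p$ that have a computable copy with a computable transcendence
basis is $\Sigma^1_1$-complete.
\end{corollary}
\begin{proof}
The set is $\Sigma^1_1$ by its definition. Given a $\Sigma^1_1$ set $X$, let
$\la L'_x\ra_{x\in\omega}$ be the orders from Theorem \ref{thm:Harrison}. For
each $x$, apply Theorem \ref{thm:enumerated} with $L_0=\mathcal{H}$ and
$C_0=\emptyset'$, and with $L_j=L'_x$ and $C_j=\emptyset$ for all $j>0$. By
Lemma \ref{lemma:presentation}, we can compute from $x$ an index for the field
$F_x=F(\A_0)$. By Proposition \ref{prop:coding}, $\DS{F_x}{I}$ equals
$\{\bfz,\bfz'\}$ if $x\in X$, and equals $\{\bfz'\}$ otherwise. Hence $F_x$
has a computable copy with a computable transcendence basis just if $x\in X$.
\qed\end{proof}

\end{document}
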